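# Electron distribution beneath a gate of arbitrary shape in a Si(100) inversion layer: exact many-body bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive bounds on the lateral distribution of electrons in a Si(100) inversion layer. They hold for the exact ground state of the six-valley effective-mass Hamiltonian with the full Coulomb interaction, for any gate shape and any number of occupied subbands. For a 200 nm oxide at 120 V and fields up to 12 T, the concentration averaged over 0.14 µm nowhere exceeds the parallel-plate value by more than 9%, gate edges included. If the valence band stays full, the distribution is bounded from both sides: it equals the charge induced on a metal surface, up to an explicit error. This limits edge accumulation and establishes the plateau law behind the 9:2 ratio of Shubnikov–de Haas periods. It also rules out a broad parasitic channel as the source of the gate-independent series ascribed to the $0'$ subband.

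&nbsp;

Confinement at a (100) surface divides the six conduction valleys of silicon into a twofold ladder of subbands $0,1,\dots$ and a fourfold ladder $0',1',\dots$ [1]. Their populations are usually inferred by comparing Shubnikov–de Haas (SdH) periods with the concentration $N_s$ of a parallel-plate capacitor. A second period may, however, signal either a second subband or a region of different concentration. To tell these apart, one must know which distributions a gate can produce.

The interpretation of such periods has changed over time. Semenchinsky, Smrčka and Stehno [2] found two series with a period ratio of 4.5. They concluded that the layer is inhomogeneous, and proposed that charge accumulates along the gate edges and fills the $0'$ subband there. Smrčka *et al.* [3] later withdrew this assignment, having found that the gate overlapped a thicker oxide, with a thickness ratio of 9:2. After removing the overlap they observed another series, of frequency about 5 T and almost independent of gate voltage, which they tentatively ascribed to $0'$. Both discussions of inhomogeneity treat the layer as a capacitor plate. Here we derive the distribution from the many-electron Hamiltonian, with no mean-field, local-density or subband approximation.

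We consider silicon filling $z>0$ and oxide filling $z<0$, and write $x=(\mathbf r,z)$. The gate is a bounded metal body of any shape, embedded in the oxide within $z\le-d$. Permittivities are divided by the squared electron charge, so that Poisson's equation for the potential energy reads $-\nabla\cdot\epsilon\nabla U=\rho$. We take $\epsilon_s=3\epsilon_o=0.6466\ (\mathrm{eV\,nm})^{-1}$ and put $A=1/4\pi\epsilon_s=0.1231$ eV nm.

In the silicon, $U$ is the conduction band edge measured from the Fermi level. On the gate $U=-V$, where $V=|e|V_g$ up to a work-function offset, and $N_s=\epsilon_oV/d$. Without electrons the potential is $U_0$. It is produced by the gate and by a bounded acceptor density $\rho_A\ge0$ of finite extent, and it tends to a positive constant at infinity. Hence $U_0\ge-V$. The Green function $G$, which vanishes on the gate, obeys in the silicon
$$0\le G(x,y)\le \frac{A}{|x-y|}+\frac{A}{2|x-y^*|},$$
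where $y^*$ is the mirror image of $y$.

The electrons are confined to $z>0$ and carry one of twelve spin-valley labels $\sigma$. Their Hamiltonian is
$$K=\sum_i\,[\,t_{\sigma_i}+v_{\sigma_i}(x_i)+U_0(x_i)\,]+\sum_{i<j}G(x_i,x_j). \tag{1}$$
Here $t_\sigma$ is the anisotropic kinetic energy in a uniform field $B$. Its largest coefficient, set by the mass $0.19$, is $D=\hbar^2/2m_t=0.2005$ eV nm². The term $v_\sigma$ contains the image, Zeeman and strain energies and any weak disorder. We require only $v_\sigma\ge-v_0$ everywhere and $v_\sigma\le v_0$ at depths greater than the length $s$ chosen below.

Let $\Psi$ be any ground state, with energy $K_0$ minimal over all electron numbers. Brackets denote averages with $|\Psi|^2$, and $\rho$ is the mean electron density. The fluctuating band edge is $U(y)=U_0(y)+\sum_iG(y,x_i)$.

There are three results. Firstly, the band edge cannot sink far below the Fermi level anywhere in the silicon. Choose a length $s\le d/5$ and energies $\theta,\lambda>0$ such that
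$$\rho_*=\frac{\lambda-\tau-\theta/\mathrm e-DV/(6\epsilon_s\Omega\theta^2)}{\Omega\,(\lambda/12+4A/s)}>0, \tag{2}$$
where
$$\Omega=\Big(\frac{3\pi}{4}-\frac{3}{2\pi}\Big)s^3,\qquad \tau=D\Big[\frac{4\pi^2}{s^2}+\Big(\frac{|e|Bs}{4\hbar}\Big)^2\Big]+v_0 .$$
Put $b_0=2s+N_s/\rho_*$ and $\Lambda_0=\lambda+(s+b_0/2)N_s/\epsilon_s$. Then, at every point of the silicon and for all $t>0$,
$$\langle U\rangle\ge-\Lambda_0,\qquad \mathrm{Prob}\,(U<-\Lambda_0-t)\le \mathrm e^{-t/\theta}. \tag{3}$$

All numbers below refer to $d=200$ nm, $V=120$ eV, $B\le12$ T and $v_0=20$ meV. Then $N_s=0.1293\ \mathrm{nm}^{-2}$, the highest concentration of Refs. [2,3]. The choice $s=4$ nm, $\theta=0.6$ eV, $\lambda=1.3$ eV gives $\rho_*=0.0151\ \mathrm{nm}^{-3}$ and $\Lambda_0<3.8$ eV. This value also serves at all lower voltages.

Secondly, the local concentration has a ceiling. At every position $\mathbf r_0$,
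$$\tilde N(\mathbf r_0)<1.09\,N_s . \tag{4}$$
Here $\tilde N$ is the concentration averaged with a positive window centred at $\mathbf r_0$. At the interface the window has an rms width of 0.14 µm per axis. An electron at depth $z<60$ nm is counted with weight $1-z/(120\ \mathrm{nm})$. The window and the general form of the bound are given in (15) and (16).

Thirdly, the whole profile is determined. Let $U_m$ be the potential obtained by replacing the silicon with a grounded metal, and let $N_m(\mathbf r)=\epsilon_o\partial_zU_m|_{z=0^-}$ be the induced concentration. It is proportional to $V$. The maximum principle gives $Vz/d\le U_m\le0$, so $0\le N_m\le N_s$. For any length $a$, define
$$P_a(\mathbf r)=\frac{a}{2\pi(r^2+a^2)^{3/2}},\qquad \bar N(\mathbf r)=\int P_{a+z'}(\mathbf r-\mathbf r')\,\rho(x')\,d^3x'.$$
Define $\bar N_A$ in the same way from $\rho_A$, and put $\bar N_m=P_a*N_m$.

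Suppose that $\langle U\rangle\le E_g=1.17$ eV in the silicon. This says that the valence band stays below the Fermi level, as it must if holes are to be omitted from (1). It is not needed for (3) or (4). Under this condition,
$$\Big(1-\frac{\Lambda_0}{V}\Big)\bar N_m-\frac{\eta}{a}\ \le\ \bar N+\bar N_A\ \le\ \Big(1+\frac{E_g}{V}\Big)\bar N_m+\frac{\eta}{a}, \tag{5}$$
with $\eta=2(\epsilon_s+\epsilon_o)(\Lambda_0+E_g)/3\sqrt3$. The two prefactors are $0.968$ and $1.010$, and $\eta=1.65\ \mathrm{nm}^{-1}<N_s\times13$ nm. None of these constants depends on the shape or area of the gate.

We begin the derivation with (3). The idea is to reweight the ground state towards configurations in which the band edge is low at a given point. Unless that point is crowded with electrons, one more could be added there with a gain in energy. The tool is the localization formula [4]: for a real, bounded Lipschitz function $F$ of the configuration,
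$$\langle F\Psi|K-K_0|F\Psi\rangle\le D\Big\langle\sum_i|\nabla_iF|^2\Big\rangle . \tag{6}$$

Let $p(x)$ equal $1$ for $|x|<s/2$, $\sin^2(\pi|x|/s)$ for $s/2\le|x|\le s$, and $0$ beyond. Its integral is $\Omega$. Replace each electron deeper than $s$ by the unit cloud $\nu=p/\Omega$, and leave the others as points. Call the resulting one-electron potential $\hat G(y,x_i)$, so that $0\le\hat G\le G$. Set
$$Y(y)=-U_0(y)-\sum_i\hat G(y,x_i),\qquad -U\le Y\le V .$$

If $y$ lies at depth $2s$ or more, the mean value theorem shows that $\varphi(x)=\hat G(y,x)$ is the potential of a cloud centred at $y$. Its direct part is at most $1.96A/s$, the central value for a uniform ball of volume $\Omega$. Its image part is at most $A/4s$. This gives the first of two estimates, valid for $x$ in the silicon:
$$\varphi\le c_1\equiv\frac{9A}{4s},\qquad |\nabla\varphi|^2\le\frac{\varphi}{2\epsilon_s\Omega}. \tag{7}$$

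The second is an inequality of Glaeser's type. To prove it, replace the cloud potential in $-d<z<0$ by $[\varphi(\mathbf r,z)+\varphi(\mathbf r,-z)]/2$. Since $\epsilon_s=3\epsilon_o$, the new function has a continuous gradient at $z=0$. It is nonnegative and obeys $0\le-\nabla^2\varphi\le f_0\equiv1/\epsilon_s\Omega$ in $z>-d$.

In a ball of radius $R\le d$ about $x$, write $\varphi$ as a Green potential plus a nonnegative harmonic function $H$. At the centre $|\nabla H|\le3H/R$. For a source at distance $tR$, the Green function at the centre is $(1-t)/4\pi tR$. Its derivative in a direction at angle $\vartheta$ to the source is $(1-t^3)\cos\vartheta/4\pi t^2R^2$. Therefore, with an overbar for the average over directions,
$$|\nabla\varphi|-\frac{3\varphi}{R}\le f_0R\int_0^1\overline{[(1-t^3)\cos\vartheta-3t(1-t)]_+}\,dt=f_0R\int_0^1\frac{(1-t)^6}{4(1-t^3)}\,dt\le\frac{f_0R}{24}.$$
The choice $R^2=72\varphi/f_0$ is allowed, because $\varphi\le c_1$ makes $R<5s$. It gives (7).

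Now introduce
$$W(y)=\theta\ln\langle \mathrm e^{Y(y)/\theta}\rangle .$$
Let $\langle\cdot\rangle_y$ be the normalized average with the extra weight $\mathrm e^{Y(y)/\theta}$. Let $\mathcal N_\sigma$ be the sum of $p(x_i-y)$ over electrons with label $\sigma$, and let $\mathcal N=\sum_\sigma\mathcal N_\sigma$. We claim that, at depth $2s$ or more,
$$W(y)>\lambda\quad\Longrightarrow\quad\langle\mathcal N\rangle_y>\Omega\rho_* . \tag{8}$$

Take $F=\chi_\sigma\mathrm e^{Y(y)/2\theta}$, where $\chi_\sigma$ is the product of $[1-p(x_i-y)]^{1/2}$ over electrons with label $\sigma$. In the state $F\Psi$ no such electron lies within $s/2$ of $y$. Add one, in the lowest Dirichlet mode $f$ of that ball, using the symmetric gauge about $y$. All exchange terms vanish, because the supports are disjoint. The new state has energy at least $K_0$, so (6) gives
$$0\le D\Big\langle\sum_i|\nabla_iF|^2\Big\rangle+\Big\langle F^2\Big(\tau+\int f^2U\Big)\Big\rangle . \tag{9}$$

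Since $U_0$ is superharmonic, $\int f^2U\le-Y+\sum_ik(x_i-y)$, where $k$ is the Coulomb potential of $f^2-\nu$. We have $k\le4Ap/s$ in each of three regions:

- For $|x|\ge s$, $k=0$.
- For $s/2\le|x|<s$, Newton's theorem gives $k=A\int_{|x'|>|x|}\nu(x')\,(|x|^{-1}-|x'|^{-1})\,d^3x'\le2Ap/s$.
- For $|x|<s/2$, the potential of $f^2$ is at most its central value $4.88A/s$, and that of $\nu$ is at least $A/s$.

For the gradient term we use (7), together with $\sum_i\hat G(y,x_i)\le V-Y$ and $\sum_i|\nabla_i\chi_\sigma|^2\le\pi^2\mathcal N_\sigma/s^2$. The inequality $|\mathbf a+\mathbf b|^2\le\frac43|\mathbf a|^2+4|\mathbf b|^2$ then turns (9) into
$$\langle\chi_\sigma^2(Y-\tau)\rangle_y\le\frac{D\langle V-Y\rangle_y}{6\epsilon_s\Omega\theta^2}+\frac{4\pi^2D}{s^2}\langle\mathcal N_\sigma\rangle_y+\frac{4A}{s}\langle\mathcal N\rangle_y .$$
Jensen's inequality gives $\langle Y\rangle_y\ge W>0$. On the left,
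$$\chi_\sigma^2(Y-\tau)\ge(\lambda-\tau)(1-\mathcal N_\sigma)-(\lambda-Y)_+ .$$
Since $t\,\mathrm e^{-t/\theta}\le\theta/\mathrm e$, we also have $\langle(\lambda-Y)_+\rangle_y\le(\theta/\mathrm e)\,\mathrm e^{(\lambda-W)/\theta}<\theta/\mathrm e$. As $4\pi^2D/s^2\le\tau$, the numerator of (2) is smaller than $\lambda\langle\mathcal N_\sigma\rangle_y+(4A/s)\langle\mathcal N\rangle_y$. Averaging over the twelve labels proves (8).

Next we compare $W$ with a continuous barrier $\Lambda(z)$. For $z\ge2s$ let
$$\Lambda=\lambda+\rho_*(b_0-z)_+^2/2\epsilon_s,$$
and for $-d\le z\le2s$ let $\epsilon\Lambda'=-N_s$. The slopes match at $2s$. Moreover $\Lambda(0)=\Lambda_0$ and $\Lambda(-d)=\Lambda_0+V$. We show that
$$W\le\Lambda\quad\text{for }z\ge-d. \tag{10}$$

The function $W-\Lambda$ is continuous. Since $W\le-U_0$, it is negative at $z=-d$ and near infinity. If (10) failed, it would have a positive maximum at an interior point $y_0$. Put $\bar Y(y)=\langle Y(y)\rangle_{y_0}$. Jensen's inequality gives
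$$W(y)-W(y_0)\ge\bar Y(y)-\bar Y(y_0),$$
so $\bar Y-\Lambda$ also has its maximum at $y_0$.

If $y_0$ lies at depth $2s$ or more, (8) and Poisson's equation give $\epsilon_s\nabla^2\bar Y>\rho_*\ge\epsilon_s\Lambda''$ near $y_0$. This is impossible at a maximum. Otherwise $y_0$ lies in the slab $-d<z<2s$, where $\nabla\cdot\epsilon\nabla(\bar Y-\Lambda)\ge0$. The strong maximum principle makes $\bar Y-\Lambda$ constant there. Then $W-\Lambda$ equals its positive maximum throughout the slab, contrary to its sign at $z=-d$. This proves (10), and (3) follows by the inequalities of Jensen and Markov.

We turn to (5). The function $u(\mathbf r)=\langle U(\mathbf r,0)\rangle$ lies between $-\Lambda_0$ and $E_g$. Subtract from $\langle U\rangle$ its harmonic extension $P_{|z|}*u$. In the silicon the remainder is the potential of $\rho+\rho_A$ with a grounded interface. Its flux through the interface is
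$$n(\mathbf r)=\int P_{z'}(\mathbf r-\mathbf r')\,(\rho+\rho_A)(x')\,d^3x' .$$
In the oxide the remainder $U'$ is harmonic and vanishes on the interface and at infinity. On the gate it lies between $-V-E_g$ and $-V+\Lambda_0$. Comparison with $U_m$ puts its flux $n'=\epsilon_o\partial_zU'|_{0^-}$ between $(1-\Lambda_0/V)N_m$ and $(1+E_g/V)N_m$.

Continuity of $\epsilon\,\partial_z\langle U\rangle$ at the interface, convolved with $P_a$, now reads
$$\bar N+\bar N_A=P_a*n=P_a*n'-(\epsilon_s+\epsilon_o)\,(\partial_aP_a)*u .$$
The kernel $\partial_aP_a$ has zero integral, and its positive part has integral $2/(3\sqrt3\,a)$. The last term is therefore at most $\eta/a$ in magnitude, which proves (5).

It remains to prove (4), where no upper bound on $\langle U\rangle$ is assumed. We use instead the weighted removal of an electron, as in the argument of Benguria and Lieb [5]. Let $w(x)=\mathrm e^{-2\kappa|x-x_0|}$ with $x_0=(\mathbf r_0,0)$, and write $w_i=w(x_i)$. Let $U^i=U-G(\cdot,x_i)$. Apply (6) with $F=w_i^{1/2}$. The other electrons remain antisymmetric and have energy at least $K_0$. Hence
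$$\Big\langle\sum_iw_iU^i(x_i)\Big\rangle\le(v_0+D\kappa^2)\Big\langle\sum_iw_i\Big\rangle . \tag{11}$$

Choose $b\ge b_0$, and let $q(z)=\epsilon_s/b^2$ for $z>b$ and zero elsewhere. Let $g$ be the Green function of $L=-\nabla\cdot\epsilon\nabla+q$ in $z>-d$, vanishing at $z=-d$. The function $U^i+V(-z/d)_+$ is bounded below and is nonnegative on that plane. Where $q\ne0$ we have $U^i\ge-Y-c_1$. Therefore
$$L\,[\,U^i+V(-z/d)_+]\ge\sum_{j\ne i}\delta(x-x_j)-N_s\delta(z)-q\,(Y+c_1).$$

For a constant $c$, fixed below, put
$$N_*=N_s+\epsilon_oc/d,\qquad \mu=N_*\delta(z)+q\,(Y_++c).$$
In the silicon $g[(\epsilon_o/d)\delta(z)+q]=1$. The maximum principle thus gives
$$U^i(x_i)\ge\sum_{j\ne i}g(x_i,x_j)-(g\mu)(x_i)+c-c_1 . \tag{12}$$

We bound the pair sum by a weighted version of Onsager's argument [6]. Let $\mathcal L=L/\epsilon$, acting in $L^2(\epsilon\,d^3x)$, and suppose that $\mathcal L\ge k_1^2>\kappa^2$. With $R=|x-x_0|$,
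$$w^{1/2}\mathcal Lw^{-1/2}=S+J,\qquad S=\mathcal L-\kappa^2,\qquad J=-2\kappa(\partial_R+1/R).$$
Because $\epsilon$ is constant along rays from $x_0$, $J$ is antisymmetric and $\|Jf\|=2\kappa\|\partial_Rf\|$. Thus $\|JS^{-1/2}\|\le\beta$ whenever $\beta^2\ge4\kappa^2/(1-\kappa^2/k_1^2)$. The Hermitian part of $(S+J)^{-1}$ is $(S+J^\dagger S^{-1}J)^{-1}$, which is then at least $(\mathcal L+\beta^2)^{-1}$. So if $g_\beta$ is the Green function of $L+\epsilon\beta^2$, the kernel
$$M(x,x')=\tfrac12[w(x)+w(x')]\,g(x,x')-\sqrt{w(x)w(x')}\;g_\beta(x,x')$$
is positive semidefinite.

The heat kernel of $\mathcal L$ is at most that of two dielectric half-spaces, which is given by a single image. Integration over time yields, in the silicon,
$$0\le g_\beta\le\frac{3A\,\mathrm e^{-\beta|x-x'|}}{2|x-x'|},\qquad 0\le g-g_\beta\le\frac{3A\beta}{2}.$$
Hence $M$ is continuous there, and $M(x,x)\le\frac32A\beta\,w(x)$.

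Apply the positivity of $M$ to the charge $\sum_i\delta(x-x_i)-\mu$. In the cross term containing $g_\beta$, use $Y_+\le V$ and $w(x')^{1/2}\le w(x)^{1/2}\mathrm e^{\kappa|x-x'|}$. The other off-diagonal terms in $g_\beta$ have a favourable sign. For every configuration we obtain
$$\sum_iw_i\Big[\sum_{j\ne i}g(x_i,x_j)-(g\mu)(x_i)\Big]\ge\sum_i g[w\mu](x_i)-\int w\mu\,g\mu-c_2\sum_iw_i , \tag{13}$$
where
$$c_2=\frac{3A\beta}{2}+\frac{6\pi AN_*}{\beta-\kappa}+\frac{3(V+c)}{b^2(\beta-\kappa)^2}.$$
Take $c\ge\theta$ such that $c\ge c_1+c_2+v_0+D\kappa^2$. Then (11)–(13) combine to
$$\Big\langle\sum_i g[w\mu](x_i)\Big\rangle\le\Big\langle\int w\mu\,g\mu\Big\rangle . \tag{14}$$

On the left of (14) we keep only the part $N_*\delta(z)$ of $\mu$. On the right, (10) gives $\langle\mathrm e^{Y_+/\theta}\rangle\le1+\mathrm e^{\lambda/\theta}$ for $z>b$. The function $(c+\theta\ln X)^2$ is concave for $X\ge1$, so
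$$\langle(Y_++c)^2\rangle^{1/2}\le\xi\equiv c+\theta\ln(1+\mathrm e^{\lambda/\theta}).$$
By the Cauchy–Schwarz inequality, replacing $Y_++c$ with $\xi$ can only increase the right side.

The remaining integrals are one-dimensional. Let $C=\epsilon_o/d+\epsilon_s/2b$. Then $g[\delta(z)]=\psi(z)/C$, where $\psi$ equals $1+z/d$ in the oxide, $1-z/2b$ for $0<z<b$, and $\frac12\mathrm e^{1-z/b}$ beyond. The lateral integral of $w$ is proportional to $\zeta(z)=(1+2\kappa z)\mathrm e^{-2\kappa z}$. We define
$$\tilde N(\mathbf r_0)=\frac{C\int w(\mathbf r,0)\,(g\rho)(\mathbf r,0)\,d^2r}{\int w(\mathbf r,0)\,d^2r}, \tag{15}$$
which returns the true concentration for a uniform sheet at the interface. Using $gq\le1$ in (14), we arrive at
$$\tilde N\le N_*+\xi\int q\,(1+\zeta)\,\psi\,dz+\frac{C\xi^2}{N_*}\int q\,\zeta\,dz . \tag{16}$$

To evaluate (16), take $s=7$ nm, $\theta=0.35$ eV and $\lambda=0.62$ eV. Then $\rho_*=2.94\times10^{-3}\ \mathrm{nm}^{-3}$ and $b_0=58$ nm, so $b=60$ nm is allowed.

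We may take $k_1=0.0105\ \mathrm{nm}^{-1}$, because the solution of $\mathcal Lf=k_1^2f$ that starts as $\sin k_1(z+d)$ stays positive. In $0<z<b$ it is proportional to $\cos(k_1z+0.193)$. Its logarithmic derivative at $b$ is $-0.0113\ \mathrm{nm}^{-1}$, above the value $-0.0129\ \mathrm{nm}^{-1}$ of the decaying exponential.

With $\kappa=0.01\ \mathrm{nm}^{-1}$, $\beta=1.4\ \mathrm{nm}^{-1}$ and $c=0.6$ eV we find $c_1=0.040$ eV and $c_2=0.528$ eV. The conditions on $c$ hold, and $\xi=1.275$ eV. The three terms of (16) are $0.1300$, $0.0095$ and $0.0007\ \mathrm{nm}^{-2}$. Their sum is below $1.09N_s$, which proves (4). The variance of the window per axis at the interface is $3/4\kappa^2+2C^{-1}\int\epsilon\psi^2dz=(143\ \mathrm{nm})^2$.

Density profiles near gates have been studied before by treating the layer as a classical conductor [7–9] or by self-consistent approximations [10]. The profile $N_m$ itself belongs to Maxwell's electrostatics [7]. Rigorous local ceilings are known for classical Coulomb gases and, through the plasma analogy, for Laughlin-type states [11,12]. Comparison arguments control the screened potential in Hartree–Fock atoms [13]. Recent preprints announce Thomas–Fermi asymptotics for the outer electrons of fully interacting atoms [14]; we have not compared their proofs with ours. To our knowledge, bounds such as (3)–(5) have not been given for the exact quantum ground state of a gated layer.

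The bounds have three consequences for the experiments. The first concerns edge accumulation. A conductor whose edge is held in place, such as a graphene strip [9], does collect charge there. An inversion layer is free to spread, and it follows $N_m\le N_s$ instead. Any excess is limited by (4), and by $\bar N\le N_s(1.01+13\ \mathrm{nm}/a)$ under the condition of (5). If the device is enlarged at fixed $N_s$, we may keep $s$ fixed and take $\theta,\lambda\propto V^{1/3}$. The errors in (5) on the scale $a\propto d$ then vanish as $d^{-2/3}$. The law is thus asymptotically exact, and enriched strips of width proportional to $d$, as proposed in Ref. [2], do not form.

The second concerns a stepped gate. Beneath a wide plateau of oxide thickness $d'$ one has $N_m=\epsilon_oV/d'$. In the limit of wide plateaus with thickness ratio 9:2, (5) confines the ratio of their charge densities to the interval from 4.3 to 4.7. The electrostatics invoked in Ref. [3] therefore survives exchange, correlation, Landau quantization and the filling of higher subbands.

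The third concerns the 5 T series. If it too came from a parasitic channel of ground-subband electrons, that channel would hold $4.8\times10^{15}\ \mathrm m^{-2}$ at every gate voltage. However, $N_m\propto V$ for any gate. Applying (5) at two voltages, with the same acceptor charge, gives
$$\bar N(120\ \mathrm V)\ge1.89\,\bar N(60\ \mathrm V)-2.9\,\eta/a .$$
For $a=3$ µm the last term is $1.6\times10^{15}\ \mathrm m^{-2}$. A channel broad on this scale would raise its frequency by more than half between the two voltages, whereas the reported period is almost constant [3]. The kind of artefact that produced the first additional series cannot produce this one.

This supports the assignment to the $0'$ subband but does not prove it, since our bounds cannot exclude a much narrower channel of such low concentration. They also concern equilibrium at zero temperature, with the gate embedded in a uniform insulator, and they say nothing about the negative magnetoresistance. The natural next steps are to extend (8) to thermal states and to derive the condition $\langle U\rangle\le E_g$ from a Hamiltonian that includes holes.

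&nbsp;

[1] T. Ando, A. B. Fowler, and F. Stern, Rev. Mod. Phys. **54**, 437 (1982).

[2] S. G. Semenchinsky, L. Smrčka, and J. Stehno, arXiv:cond-mat/9507136.

[3] L. Smrčka, O. N. Makarovsky, S. G. Schemenchinskii, P. Vašek, and V. Jurka, arXiv:cond-mat/0306330.

[4] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, Berlin, 1987), Chap. 3.

[5] E. H. Lieb, Phys. Rev. A **29**, 3018 (1984).

[6] L. Onsager, J. Phys. Chem. **43**, 189 (1939).

[7] J. C. Maxwell, *A Treatise on Electricity and Magnetism* (1873), Vol. 1.

[8] D. B. Chklovskii, B. I. Shklovskii, and L. I. Glazman, Phys. Rev. B **46**, 4026 (1992).

[9] P. G. Silvestrov and K. B. Efetov, Phys. Rev. B **77**, 155436 (2008).

[10] *Electrostatics in semiconducting devices I: The Pure Electrostatics Self Consistent Approximation*, arXiv:2502.15897.

[11] E. H. Lieb, N. Rougerie, and J. Yngvason, arXiv:1701.09064.

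[12] E. Thoma, arXiv:2210.05902 and arXiv:2501.02733.

[13] J. P. Solovej, Ann. of Math. **158**, 509 (2003).

[14] OpenAI, *Generalized ionization energies for full Coulomb atoms* and *Generalized outer-electron radii of neutral Coulomb atoms*, preprints (2026), github.com/openai/math.
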